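# A SHORT PROOF OF THE EXPLICIT REPRESENTATION OF FINITE PREDICTOR COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the Inoue–Kasahara representation of finite predictor coefficients by MA and AR coefficients. The partial sums of the series are Fourier coefficients of a bounded sequence of functions, and every weak limit point of this sequence solves the normal equations. When the AR coefficients are summable, the argument also gives absolute convergence for every sample size. We include short derivations of the convergence rate and of Baxter's inequality under long memory.

**1. Introduction.** Let $\{X_k : k\in\mathbf Z\}$ be a real, centered, weakly stationary process with autocovariance function $\gamma(\cdot)$. We assume throughout that it is purely nondeterministic. For $n\ge1$ and $m\ge0$, write the best linear predictor of $X_m$ from $X_{-n},\dots,X_{-1}$ as

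$$P_{[-n,-1]}X_m=\sum_{j=1}^n\phi^m_{n,j}X_{-j},\tag{1.1}$$

and put $\phi_{n,j}:=\phi^0_{n,j}$.

Inoue and Kasahara [9] expanded $\phi^m_{n,j}$ in a series built from the MA coefficients $c_k$ and the AR coefficients $a_k$. Their Theorem 2.5 gives the expansion whenever $\sum|a_k|<\infty$, and their Theorem 2.9 puts it in the form needed for short and long memory processes. Following Inoue [7], they project alternately onto the infinite past and the infinite future. Von Neumann's theorem gives norm convergence, and a theorem on the intersection of past and future identifies the limit. Wiener's prediction formulas compute the iterates, and a further argument passes from the iterates to their coefficients.

The closest later proof is that of Inoue, Kasahara and Pourahmadi [11], Theorem 5.4, which treats one-step prediction for minimal multivariate processes. It shortens the computation by using forward and backward innovations. It rests on a series form of von Neumann's theorem, the intersection theorem of [10], the description of the past and future by innovations (Beurling's theorem) and the dual process. For related expansions of partial autocorrelations and inverse Toeplitz matrices, see [3, 8, 14].

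In this paper we prove the representation without invoking any of these results. Two observations make this possible. First, the partial sums of the series are ordinary Fourier coefficients, so weak limit points suffice, and the Pythagorean theorem supplies the required bound. Second, the predictor can be recognized from its $n$ normal equations, so we never need to know which functions belong to the infinite past or future. The proof covers all $m\ge0$ and assumes only $\sum a_k^2<\infty$. Remark 1 records which ingredients come from earlier work.

In Section 2 we prove the representation (Lemma 2.1 and Theorem 2.2), recover both forms given in [9], and show that the series converges absolutely for every $n$. In Sections 3 and 4 we derive the two applications in [9]: the rate of convergence of $\phi_{n,j}$ and Baxter's inequality.

**2. Representation of the predictor coefficients.** The spectral density $\Delta$ of the process satisfies $2\pi\Delta(\lambda)=|h(e^{i\lambda})|^2$ a.e., where $h$ is an outer function in $H^2$ with real Taylor coefficients and $h(0)>0$ (see Chapter II in [13]). The *MA* and *AR coefficients* are defined by

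$$h(z)=\sum_{k\ge0}c_kz^k,\qquad -\frac1{h(z)}=\sum_{k\ge0}a_kz^k,\qquad |z|<1.\tag{2.1}$$

We set $c_k=a_k=0$ for $k<0$, and note that $\sum c_k^2=\gamma(0)$. Our standing assumption is

$$\sum_{k\ge0}a_k^2<\infty.\tag{2.2}$$

Both expansions in (2.1) then hold in $L^2(\sigma)$, where $\sigma$ is normalized Lebesgue measure on the unit circle.

Write $\hat f(t):=\int fz^{-t}\,d\sigma$. By Parseval's identity, $\widehat{fg}=\hat f*\hat g$ for $f,g\in L^2(\sigma)$. In particular,

$$\beta_t:=\sum_{v\ge0}c_va_{t+v}=-\widehat{(\bar h/h)}(t).\tag{2.3}$$

2.1. *Two orthonormal systems.* Let $L$ be the Hilbert space $L^2(|h|^2d\sigma)$, with inner product $(f,g):=\int f\bar g\,|h|^2d\sigma$ and norm $\|\cdot\|$. Fix $n\ge1$, and let $L_n$ be the span of $z,\dots,z^n$. Since $(z^s,z^t)=E[X_{-s}X_{-t}]$, the normal equations for (1.1) say that

$$p:=\sum_{j=1}^n\phi^m_{n,j}z^j\ \text{ is the only element of }L_n\text{ with }\ z^{-m}-p\perp L_n.\tag{2.4}$$

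For $u\ge0$, put $\xi_u:=z^{-u}/h$ and $\eta_u:=z^{n+1+u}/\bar h$. Then

$$(f,\xi_u)=\widehat{fh}(-u),\qquad (f,\eta_u)=\widehat{f\bar h}(n+1+u),\qquad f\in L.\tag{2.5}$$

LEMMA 2.1. (i) *Each of $\{\xi_u\}$ and $\{\eta_u\}$ is orthonormal in $L$, and $(\xi_u,\eta_v)=-\beta_{n+1+u+v}$.*

(ii) *The functionals $f\mapsto\hat f(j)$ are continuous on $L$, and*

$$\hat\xi_u(j)=-a_{j+u},\qquad \hat\eta_u(j)=-a_{n+1-j+u}.$$

(iii) *A function $f\in L$ lies in $L_n$ if and only if it is orthogonal to every $\xi_u$ and every $\eta_u$.*

PROOF. Part (i) follows from (2.5) and (2.3). For $f\in L$, both factors of $f=(fh)(1/h)$ are in $L^2(\sigma)$, so $L$ embeds continuously in $L^1(\sigma)$. This and (2.1) give (ii).

By (2.5), the orthogonality in (iii) means that $fh$ has only frequencies $\ge1$ and $f\bar h$ has only frequencies $\le n$. This clearly holds for $f\in L_n$. Conversely, if it holds, then $f=(fh)(1/h)$ has only frequencies $\ge1$, while $f=(f\bar h)(1/\bar h)$ has only frequencies $\le n$. An integrable function is determined by its Fourier coefficients, so $f\in L_n$. □

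Let $\ell^2$ be the space of real square-summable sequences indexed by $u\ge0$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_2$. Define the Hankel matrix

$$\Gamma:=(\beta_{n+1+u+v})_{u,v\ge0}.$$

By Lemma 2.1(i), for $x\in\ell^2$,

$$\Big(\sum_u x(u)\xi_u,\ \eta_v\Big)=\Big(\sum_u x(u)\eta_u,\ \xi_v\Big)=-(\Gamma x)(v).\tag{2.6}$$

Hence $\Gamma$ is a self-adjoint contraction on $\ell^2$, by Bessel's inequality.

2.2. *Summation of the series.* For $m,j\ge0$, define elements of $\ell^2$ by $c^{(m)}:=(c_{m-u})_{u\ge0}$ and $a^{(j)}:=(a_{j+u})_{u\ge0}$. For $k\ge1$, put

$$b^m_k(n,j):=\langle\Gamma^{k-1}c^{(m)},a^{(j)}\rangle.\tag{2.7}$$

For $1\le j\le n$, put

$$g^m_k(n,j):=\begin{cases}b^m_k(n,j),&k\text{ odd},\\ b^m_k(n,n+1-j),&k\text{ even}.\end{cases}$$

THEOREM 2.2. *Assume* (2.2). *Then, for $n\ge1$, $m\ge0$ and $1\le j\le n$,*

$$\phi^m_{n,j}=\lim_{K\to\infty}\sum_{k=1}^Kg^m_k(n,j).$$

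PROOF. Put $x_k:=\Gamma^kc^{(m)}$, and define $f_k\in L$ by

$$f_0:=z^{-m},\qquad f_{k+1}:=\begin{cases}f_k-\sum_ux_k(u)\xi_u,&k\text{ even},\\ f_k-\sum_ux_k(u)\eta_u,&k\text{ odd}.\end{cases}$$

By Lemma 2.1(ii), $\hat f_K(j)=\sum_{k=1}^Kg^m_k(n,j)$ for $1\le j\le n$, and it suffices to show that $f_k\to p$ weakly in $L$.

For all $u\ge0$ we have

$$\begin{aligned}(f_k,\xi_u)&=x_k(u),&(f_k,\eta_u)&=0&&(k\text{ even}),\\ (f_k,\xi_u)&=0,&(f_k,\eta_u)&=x_k(u)&&(k\text{ odd}).\end{aligned}\tag{2.8}$$

Indeed, (2.5) gives the case $k=0$, and orthonormality and (2.6) give the step from $k$ to $k+1$. By (2.8), $f_{k+1}\perp f_k-f_{k+1}$, so the Pythagorean theorem yields

$$\|f_K\|^2+\sum_{k=0}^{K-1}\|x_k\|_2^2=\|f_0\|^2=\gamma(0).\tag{2.9}$$

Thus $\{f_k\}$ is bounded and $x_k\to0$.

Let $f$ be the weak limit of a subsequence of $\{f_k\}$. By (2.8), $f$ is orthogonal to all $\xi_u$ and $\eta_u$, so $f\in L_n$ by Lemma 2.1(iii). By the same lemma, every $z^{-m}-f_k$ is orthogonal to $L_n$, and hence so is $z^{-m}-f$. Therefore $f=p$ by (2.4). The bounded sequence $\{f_k\}$ has $p$ as its only weak limit point, so it converges weakly to $p$. □

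REMARK 1. The $\xi_u$ and $\eta_u$ are the forward and backward innovations in spectral form. Their use in this problem, Lemma 2.1(i) and (2.6) come from Section 4 in [11]. The $f_k$ coincide with the alternating projections of [7, 9], although we do not need this identification. The frequency argument in Lemma 2.1(iii) is the classical one associated with Levinson and McKean [12]. It is also the last step in the proof of the intersection theorem (Corollary 3.6 in [10]), and is the only part of that proof needed here. Weak limit points are a standard device in projection methods; see Bregman [4].

2.3. *Recursive form and absolute convergence.* The terms in Theorem 2.5 of [9] are defined by a recursion, under the assumption

$$A:=\sum_{k\ge0}|a_k|<\infty,\tag{2.10}$$

which implies (2.2). We check that they agree with (2.7). Put $b^m_j:=\sum_{v=0}^mc_{m-v}a_{j+v}$.

PROPOSITION 2.3. *Assume* (2.10). *Then, for $n,k\ge1$ and $m,j\ge0$,*

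$$b^m_1(n,j)=b^m_j,\qquad b^m_{k+1}(n,j)=\sum_{l\ge0}b^m_{n+1+l}\,b^l_k(n,j),\tag{2.11}$$

*and the sum converges absolutely.*

PROOF. The first equality is (2.7) with $k=1$. We claim that

$$\Gamma c^{(m)}=\sum_{l\ge0}b^m_{n+1+l}\,c^{(l)}.$$

The series converges absolutely in $\ell^2$, because $\sum_l|b^m_l|<\infty$ and $\|c^{(l)}\|_2^2\le\gamma(0)$. Its $u$th coordinate is

$$\sum_{v=0}^mc_{m-v}\sum_{i\ge0}a_{n+1+u+v+i}\,c_i=\sum_{v=0}^m\beta_{n+1+u+v}\,c_{m-v},$$

which proves the claim. Now take the inner product with $\Gamma^{k-1}a^{(j)}$. □

Since (2.11) is the defining recursion (2.14) of [9], *Theorem 2.5 in* [9] *is proved*. Formula (2.7) is then the identity in Theorem 2.8 of [9].

Theorem 2.9 in [9] concerns $m=0$ under either of the following conditions, each of which implies (2.10).

(A1) Both $\sum|a_k|$ and $\sum|c_k|$ are finite.

(A2) For some $d\in(0,1/2)$ and some slowly varying function $\ell$,

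$$c_k\sim k^{d-1}\ell(k),\qquad a_k\sim\frac{d\sin(\pi d)}{\pi}\,\frac{k^{-1-d}}{\ell(k)},\qquad k\to\infty.$$

It also asserts that each term is an absolutely convergent multiple series. To verify this, put $B_t:=\sum_v|c_va_{t+v}|$. We need the following routine estimate, which is also used in [9].

LEMMA 2.4. *Under* (A2), *$\beta_t\sim B_t\sim\sin(\pi d)/(\pi t)$ as $t\to\infty$.*

PROOF. For large $t$,

$$t\beta_t=t^2c_ta_t\int_0^\infty\frac{c_{[ts]}}{c_t}\,\frac{a_{t+[ts]}}{a_t}\,ds.$$

After changing $\ell$ on a bounded set, we have Potter's bound $\ell(x)/\ell(y)\le C\max(x/y,y/x)^{d/2}$ for $x,y\ge1$ (Theorem 1.5.6 in [2]). The integrand is therefore dominated by a constant multiple of the integrable function $(s^{d/2-1}+s^{3d/2-1})(1+s)^{-1-d/2}$. It converges to $s^{d-1}(1+s)^{-1-d}$, whose integral is $1/d$. Since $t^2c_ta_t\to d\sin(\pi d)/\pi$, the assertion for $\beta_t$ follows. The same proof applies to $B_t$. □

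Put $e:=(1,0,0,\dots)$ and $d_{k,n}:=\Gamma^ke$. Thus $d_{1,n}(u)=\beta_{n+1+u}$ and, for $k\ge2$,

$$d_{k,n}(u)=\sum_{v_1,\dots,v_{k-1}\ge0}\beta_{n+1+u+v_{k-1}}\Big(\prod_{i=1}^{k-2}\beta_{n+1+v_{i+1}+v_i}\Big)\beta_{n+1+v_1}.\tag{2.12}$$

This quantity is written $d_k(n+1,u)$ in [9]. The next statement is Theorem 2.9 of that paper.

COROLLARY 2.5. *Assume* (A1) *or* (A2). *Then $\phi_{n,j}=\lim_K\sum_{k=1}^Kg^0_k(n,j)$ for $1\le j\le n$, where*

$$b^0_k(n,v)=c_0\sum_{u\ge0}a_{v+u}\,d_{k-1,n}(u),\qquad k\ge1,\ v\ge0.\tag{2.13}$$

*The series* (2.12) *and* (2.13) *converge absolutely, even when fully expanded in the $a_i$ and $c_i$.*

PROOF. Since $c^{(0)}=c_0e$, the equalities are Theorem 2.2 and (2.7). Replacing the $a_i$ and $c_i$ by their absolute values replaces $\Gamma$ by $(B_{n+1+u+v})$, so it suffices that this matrix be bounded on $\ell^2$. Under (A1), this follows from $\sum B_t<\infty$ and Young's inequality. Under (A2), it follows from $B_t=O(1/t)$ and the boundedness of Hilbert's matrix $(1/(1+u+v))$ (Chapter IX in [5]). □

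In [9], absolute convergence of the sum over $k$ is obtained under (A1) or (A2) for sufficiently large $n$ (Propositions 3.4 and 3.5 there). Identity (2.9) gives it for every $n$, under (2.10) alone. We have not seen the following bound elsewhere.

PROPOSITION 2.6. *Assume* (2.10). *Then, for $n\ge1$, $m\ge0$ and $1\le j\le n$,*

$$\sum_{k\ge1}|g^m_k(n,j)|\le4\gamma(0)A^2.$$

PROOF. By (2.9), $\sum_{i\ge0}\|\Gamma^ic^{(l)}\|_2^2\le\gamma(0)$ for every $l\ge0$. Self-adjointness and the Cauchy–Schwarz inequality give

$$\sum_{k\ge0}|\langle\Gamma^kc^{(m)},c^{(l)}\rangle|\le\sum_{i\ge0}\big(\|\Gamma^ic^{(m)}\|_2+\|\Gamma^{i+1}c^{(m)}\|_2\big)\|\Gamma^ic^{(l)}\|_2\le2\gamma(0).$$

Put $\rho_t:=\sum_sa_sa_{t+s}$, so that $\sum_t|\rho_t|\le A^2$. By (2.1), $\sum_{i+s=r}c_ia_s=-\delta_{r0}$, and hence $\sum_ic_i\rho_{t+i}=-a_t$. Consequently,

$$a^{(j)}=-\sum_{l\ge0}\rho_{j+l}\,c^{(l)},$$

with absolute convergence in $\ell^2$. Substituting in (2.7), we get $\sum_k|b^m_k(n,j)|\le2\gamma(0)A^2$. Add the same bound with $n+1-j$ in place of $j$. □

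**3. The rate of convergence under long memory.** From now on we assume (A2). The infinite predictor coefficients are $\phi_j:=c_0a_j$, $j\ge1$. Put $R_j:=\sum_{u\ge j}|\phi_u|$. Both applications rest on the next estimate. Its proof is the classical Schur test for Hilbert's matrix, and uses nothing about $\beta_t$ except Lemma 2.4.

LEMMA 3.1. *Let $\sin(\pi d)<r<1$. There is $N$ such that*

$$0<d_{k,n}(u)\le r^k/n,\qquad n\ge N,\ k\ge1,\ u\ge0.$$

PROOF. Choose $N\ge1$ so that $0<\beta_t\le r/(\pi t)$ for $t>N$. Let $n\ge N$, $\nu:=(n+1)/2\ge1$ and $q(u):=(u+\nu)^{-1/2}$. Then

$$\sum_{v\ge0}\beta_{n+1+u+v}\,q(v)\le\frac r\pi\int_0^\infty\frac{y^{-1/2}}{u+\nu+y}\,dy=rq(u).$$

Also $0<d_{1,n}(u)\le r\pi^{-1}\nu^{-1/2}q(u)$. By induction,

$$0<d_{k,n}(u)\le r^k\pi^{-1}\nu^{-1/2}q(u)\le r^k/(\pi\nu)\le r^k/n.\qquad\square$$

Fix such $r$ and $N$. For $n\ge N$ and $1\le j\le n$, Corollary 2.5 reads

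$$\phi_{n,j}-\phi_j=\sum_{k\ge1}\sum_{u\ge0}\phi_{j+u}\,d_{2k,n}(u)+\sum_{k\ge1}\sum_{u\ge0}\phi_{n+1-j+u}\,d_{2k-1,n}(u).\tag{3.1}$$

The next result is Theorem 3.3 in [9], where the constant $d^2$ comes from summing a series of multiple integrals. We read it off from a single example instead. Comparison with the same example was used for partial autocorrelations in Section 4.2 of [3].

THEOREM 3.2. *Assume* (A2). *Then, for every $j\ge1$,*

$$\lim_{n\to\infty}n(\phi_{n,j}-\phi_j)=d^2\sum_{u\ge j}\phi_u.$$

PROOF. By Lemma 3.1, the second double sum in (3.1) is $O(R_{n+1-j}/n)=o(1/n)$.

Define $d^*_{k,n}$ like $d_{k,n}$, with $\beta^*_t:=\sin(\pi d)/(\pi t)$ in place of $\beta_t$. Lemma 3.1 applies to it as well. For fixed $u\ge0$, Lemma 2.4 shows that $\beta_{n+1+u+v}/\beta^*_{n+1+v}\to1$ as $n\to\infty$, uniformly in $v\ge0$. Comparing the $k$ positive factors in (2.12), we get $d_{k,n}(u)/d^*_{k,n}(0)\to1$ for fixed $k$ and $u$. Hence $n\{d_{k,n}(u)-d^*_{k,n}(0)\}$ tends to zero, and its modulus is at most $r^k$ for $n\ge N$. Dominated convergence in (3.1) gives

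$$n(\phi_{n,j}-\phi_j)=\kappa_n\sum_{u\ge j}\phi_u+o(1),\qquad\kappa_n:=n\sum_{k\ge1}d^*_{2k,n}(0).\tag{3.2}$$

The sequence $\kappa_n$ depends on the process only through $d$. Apply (3.2) with $j=1$ to the fractional ARIMA$(0,d,0)$ process, which has $h(z)=(1-z)^{-d}$ and satisfies (A2). For this process, $\phi_1=d$, $\sum_{u\ge1}\phi_u=1$ and $\phi_{n,1}=nd/(n-d)$ (Hosking [6]). Thus $\kappa_n=nd^2/(n-d)+o(1)\to d^2$. □

**4. Baxter's inequality under long memory.** The following extension of Baxter's inequality [1] is Theorem 4.1 in [9].

THEOREM 4.1. *Assume* (A2). *Then there is $M<\infty$ such that*

$$\sum_{j=1}^n|\phi_{n,j}-\phi_j|\le M\sum_{k>n}|\phi_k|,\qquad n\ge1.$$

PROOF. By (3.1) and Lemma 3.1,

$$\sum_{j=1}^n|\phi_{n,j}-\phi_j|\le\frac r{1-r}\cdot\frac1n\sum_{j=1}^nR_j,\qquad n\ge N.$$

Karamata's theorem (Propositions 1.5.8 and 1.5.10 in [2]) states that a sequence $s_k$ which is regularly varying with index $-\alpha$ satisfies $\sum_{k\ge n}s_k\sim ns_n/(\alpha-1)$ if $\alpha>1$, and $\sum_{k\le n}s_k\sim ns_n/(1-\alpha)$ if $\alpha<1$. The first case shows that $R_n$ is regularly varying with index $-d$. The second then gives $n^{-1}\sum_{j\le n}R_j\sim R_{n+1}/(1-d)$. This proves the inequality for large $n$. Since $R_{n+1}>0$ for every $n$, increasing $M$ covers the remaining values. □
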